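\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\A{\mathcal{A}}
\def\E{\mathcal{E}}
\def\M{\mathcal{M}}
\def\T{\mathcal{T}}
\def\cG{\mathcal{G}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Pr{\mathbf{P}}
\def\Ex{\mathbf{E}}
\def\ind{1\!\!1}
\def\one{\mathbf{1}}
\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}
\def\eps{\varepsilon}

\title{Multigraph limits and finite exchangeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolossv\'ary and R\'ath characterized the limits of homomorphism densities of multigraphs by multiplicativity and positivity. We prove a finite version of their theorem with the optimal rate. If the conditions hold for multigraphs with at most $n$ vertices, then any $N$ observables of $k$ vertices, with values in the unit ball, are matched by a single multigraph on $n$ vertices up to a Euclidean error $O(k^2\sqrt N/n)$. Sampling only gives the rate $n^{-1/2}$. None of the three exponents can be improved, and no bound tending to zero holds in total variation. The proof reweights the vertices of one outcome of a finite dissociated array.
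\end{abstract}

\tableofcontents

\section{Introduction}

Lov\'asz and Szegedy \cite{LS} proved that a parameter of simple graphs is a limit of homomorphism densities if and only if it is normalized, multiplicative and reflection positive. Kolossv\'ary and R\'ath \cite{KR} proved the corresponding theorem for multigraphs with unbounded multiplicities, building on \cite{DJ} and on Aldous' representation theorem \cite{Aldous}. Both theorems impose conditions on graphs of every size.

Suppose that the conditions are known only for multigraphs with at most $n$ vertices. They then describe a random multigraph on $n$ vertices which is exchangeable and \emph{dissociated}: disjoint vertex sets span independent subgraphs. Such a random graph need not come from any graphon \cite{LRS}. How far can its densities be from those of a single multigraphon? A typical outcome gives an error of order $n^{-1/2}$, and for typical outcomes this is in general the true order \cite{BCJ}.

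\medskip

We show that the answer is of order $1/n$.

\begin{itemize}
\item In {\bf Section \ref{sec_def}} we state the results. Theorem \ref{thm_main} is the finite version of Theorem 1 of \cite{KR}. Theorem \ref{thm_unif} treats infinitely many observables at once, and Theorem \ref{thm_lower} contains the lower bounds.

\item In {\bf Section \ref{sec_arrays}} we translate the hypotheses into the language of finite random arrays and recall the sampling bound.

\item In {\bf Section \ref{sec_reweight}} we prove a reweighting theorem, which takes the place of Aldous' theorem. We split the vertices into two random halves and put weights on the first half so that it imitates the second. Since the halves are independent, averaging the weights over the second half makes the first half imitate the expectation.

\item In {\bf Section \ref{sec_proofs}} we round the weights to integers and deduce Theorems \ref{thm_main} and \ref{thm_unif}.

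\item In {\bf Section \ref{sec_lower}} we construct the examples which prove Theorem \ref{thm_lower}.
\end{itemize}

The qualitative theory has been extended to compact decorations \cite{LScompact}, bounded edge weights \cite{LSmoment}, Banach space decorations \cite{KKLS} and probability-graphons \cite{ADW}. These papers do not address the finite question.

The model for finite results is the de Finetti theorem of Diaconis and Freedman \cite{DF}. Its graph version is due to Lauritzen, Rinaldo and Sadeghi \cite{LRS}: the first $k$ vertices of an exchangeable graph on $n$ vertices are within $\binom k2/n$ in total variation of a \emph{mixture} of graphon models. Dodos, Tyros and Valettas \cite{DTV} obtain mixtures for arrays with weaker symmetry. The set of density vectors of graphons is not convex, so a mixture does not provide a single limit object. The closest result on a single model is that of Navascu\'es and Wolfe \cite{NW}, who obtain the Euclidean rate $n^{-1/2}$ for the inflation hierarchy of causal inference. Their arrays satisfy a weaker independence condition than ours, and we make no claim about that hierarchy. As far as we know, $n^{-1/2}$ was the best available rate under our hypotheses, even for simple graphs.

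Several ingredients are borrowed. Reweighting a sample to match given averages is the calibration method of survey sampling \cite{DS}. Our rounding is a multilinear version of the argument of Beck and Fiala \cite{BF} and B\'ar\'any and Grinberg \cite{BG}. The lower bounds use the urn example of \cite{DF}, a counting argument for simultaneous message protocols (see \cite{BGKL}), and the almost orthogonal vectors of DeVore \cite{DeVore}.

\section{Definitions, statement of Theorem \ref{thm_main}}\label{sec_def}

We follow the notation of \cite{KR}. Throughout, $C$ and $c$ are positive absolute constants which may change from line to line.

Let $\A_k$ be the set of symmetric $k\times k$ matrices with entries in $\N_0=\{0,1,\dots\}$ and even diagonal. These are the adjacency matrices of multigraphs on $[k]=\{1,\dots,k\}$, a loop being counted twice. The order $\leq$ and the maximum $\vee$ are taken entrywise. We write $e(A)=\frac12\sum_{i,j}A(i,j)$ for the number of edges, and $\E_k$ for the set of matrices without multiple edges or multiple loops. For $B\in\A_n$ and $\bv\in[n]^k$, repetitions allowed, put
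\[ B[\bv]:=\big(B(v_i,v_j)\big)_{i,j=1}^k\in\A_k,\qquad B|_k:=B[(1,\dots,k)]. \]

A \emph{multigraphon} is a measurable function $W:[0,1]^2\times\N_0\to[0,1]$ such that $W(x,y,\cdot)=W(y,x,\cdot)$ is a probability distribution, supported on even numbers if $x=y$. It generates a symmetric array $X_W$: take i.i.d.\ uniform $U_1,U_2,\dots$ in $[0,1]$ and, given these, draw the entries $X_W(i,j)$, $i\leq j$, independently from $W(U_i,U_j,\cdot)$. If $F$ has adjacency matrix $A\in\A_k$, then
\[ t_\leq(F,W):=\Pr(X_W|_k\geq A). \]
A matrix $B\in\A_n$ and a probability vector $p$ on $[n]$ define a step multigraphon $W_{B,p}$, for which $X_W|_k$ is distributed as $B[\bv]$ with $v_1,\dots,v_k$ i.i.d.\ with law $p$. We identify a multigraph $G$ with the step multigraphon given by its adjacency matrix and the uniform $p$.

Let $\M_n$ be the set of isomorphism types of multigraphs with at most $n$ vertices. A function $f:\M_n\to\R$ is also regarded as a function of adjacency matrices. It is \emph{normalized} if it equals $1$ on the single vertex without loops. It is \emph{multiplicative} if $f(F_1F_2)=f(F_1)f(F_2)$ whenever the disjoint union $F_1F_2$ belongs to $\M_n$. It is \emph{non-defective} if $f(A)\to0$ as $e(A)\to\infty$. Its M\"obius transform is
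\[ f^\dagger(A):=\sum_{E\in\E_k}(-1)^{e(E)}f(A+E),\qquad A\in\A_k,\ k\leq n. \]

Theorem 1 of \cite{KR} concerns a parameter $f$ defined on all multigraphs, with these three properties for every $n$. It states the equivalence of the following: (a) $f$ is a pointwise limit of parameters $t_\leq(\cdot,G)$; (b) $f=t_\leq(\cdot,W)$ for some $W$; (c) $f$ is reflection positive, that is, all of its connection matrices are positive semidefinite; (d) $f^\dagger\geq0$.

\begin{definition}
A \emph{test on $k$ vertices} is a function $\Phi:\A_k\to\ell^2$ such that $\|\Phi(A)\|_2\leq1$ for all $A$. We put
\[ f(\Phi):=\sum_{A\in\A_k}f^\dagger(A)\Phi(A),\qquad t(\Phi,W):=\Ex\,\Phi(X_W|_k). \]
\end{definition}

\begin{theorem}\label{thm_main}
Let $f:\M_n\to\R$ be normalized, multiplicative and non-defective. The following are equivalent:
\begin{enumerate}
\item[$(c_n)$] The matrix $\big(f(A\vee A')\big)_{A,A'\in\A_n}$ is positive semidefinite.
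\item[$(d_n)$] $f^\dagger\geq0$ on $\A_n$.
\end{enumerate}
They imply:
\begin{enumerate}
\item[$(a_n)$] For every test $\Phi$ on $k\leq n$ vertices with values in $\R^N$ there is a multigraph $G$ on $n$ vertices such that
\[ \|f(\Phi)-t(\Phi,G)\|_2\leq C\,\frac{k^2\sqrt N}{n}. \]
\end{enumerate}
\end{theorem}

We prove this theorem in Sections \ref{sec_arrays}--\ref{sec_proofs}. Denote by $\T_n$ the set of functions $f$ which satisfy its hypotheses and $(d_n)$.

\begin{corollary}\label{cor}
If $f\in\T_n$, $k\leq n$ and $F_1,\dots,F_N\in\M_k$, then some multigraph $G$ on $n$ vertices satisfies
\[ \max_{i\leq N}|f(F_i)-t_\leq(F_i,G)|\leq Ck^2N/n. \]
If $f_n\in\T_n$ for all $n$ and $\omega(n)\to\infty$ arbitrarily slowly, then there are multigraphs $G_n$ on $n$ vertices such that, for every $F$, we have $|f_n(F)-t_\leq(F,G_n)|\leq\omega(n)/n$ for all large $n$.
\end{corollary}

The matrix in $(c_n)$ is a principal submatrix of the $n$-th connection matrix. So a parameter satisfying (b), (c) or (d) restricts to an element of $\T_n$ for every $n$, and the corollary gives (a), now with a rate.

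\begin{theorem}\label{thm_unif}
Let $n\geq2$, $k\leq n$ and $f\in\T_n$.
\begin{enumerate}[(i)]
\item For every test $\Phi$ on $k$ vertices there is a multigraphon $W$ with
\[ \|f(\Phi)-t(\Phi,W)\|_\infty\leq Ck^2n^{-3/4}(\log n)^{1/4}. \]
\item There is a multigraphon $W$ with
\[ \sup_{F\in\M_k}|f(F)-t_\leq(F,W)|\leq C_k\,n^{-3/4}(\log n)^{k(k+1)}, \]
where $C_k$ depends only on $k$.
\end{enumerate}
\end{theorem}

We prove this theorem in Subsection \ref{sub_unif}. The next theorem shows that allowing arbitrary multigraphons does not lead to better exponents in Theorem \ref{thm_main} or Theorem \ref{thm_unif}(i).

\begin{theorem}\label{thm_lower}
Let $n\geq3$. In each of the following statements the bound holds for every multigraphon $W$.
\begin{enumerate}[(i)]
\item There is an $f\in\T_n$, coming from a random simple graph, such that $|f(F)-t_\leq(F,W)|\geq1/(24n)$ for at least one of the paths $F$ with one or two edges.
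\item If $3\leq k\leq\sqrt n$, then there are $f\in\T_n$ and a real-valued test $\Phi$ on $k$ vertices with $f(\Phi)-t(\Phi,W)\geq ck^2/n$.
\item There is an $f\in\T_n$ with the following three properties. The total variation distance between $f^\dagger|_{\A_3}$ and the law of $X_W|_3$ is at least $1/40$. For each $3\leq N\leq n$, some $\R^N$-valued test $\Phi$ on three vertices has
\[ \|f(\Phi)-t(\Phi,W)\|_2\geq\frac{c\sqrt N}{\kappa n},\qquad
\kappa:=\min\Big\{\sqrt{\log n},\ \frac{\log n}{\log N}\Big\}. \]
Finally, some test $\Phi$ on three vertices has $\|f(\Phi)-t(\Phi,W)\|_\infty\geq cn^{-3/4}$.
\end{enumerate}
\end{theorem}

We prove this theorem in Section \ref{sec_lower}.

Thus the bound in $(a_n)$ has the right order for fixed $k\geq3$ and $N$, for $N=1$ and $3\leq k\leq\sqrt n$, and for $k=3$ and $n^\alpha\leq N\leq n$ with any fixed $\alpha>0$. The most natural strengthening would be the total variation bound $O(k^2/n)$ of \cite{DF,LRS} with a single multigraphon in place of a mixture. Part (iii) shows that it is false.

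Some gaps remain. We do not close the factor $\kappa\leq\sqrt{\log n}$ for slowly growing $N$, and we do not know whether $\omega(n)$ in Corollary \ref{cor} can be replaced by a constant depending on $F$. Theorem \ref{thm_unif}(i) is sharp up to the logarithm, but for the particular tests in part (ii) we only know that the best exponent lies between $3/4$ and $1$ when $k\geq3$.

\section{Finite vertex exchangeable arrays}\label{sec_arrays}

A random element $X$ of $\A_n$ is \emph{exchangeable} if its law is invariant under relabeling of the vertices. It is \emph{dissociated} if its restrictions $X|_S$ and $X|_{S'}$ are independent whenever $S,S'\subseteq[n]$ are disjoint. The next lemma is the finite form of the dictionary in \cite{KR}.

\begin{lemma}\label{lem_dict}
Conditions $(c_n)$ and $(d_n)$ are equivalent. Moreover, $f\in\T_n$ if and only if there is an exchangeable, dissociated $X$ in $\A_n$ with
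\begin{equation}\label{eq_dict}
f(A)=\Pr(X|_k\geq A)\qquad(k\leq n,\ A\in\A_k).
\end{equation}
In this case $f^\dagger(A)=\Pr(X|_k=A)$, so $f(\Phi)=\Ex\,\Phi(X|_k)$.
\end{lemma}

\begin{proof}
Assume $(c_n)$. Evaluate the quadratic form on the vector which has entry $(-1)^{e(E)}$ at $A+E$ for $E\in\E_n$ and vanishes elsewhere. This gives
\[ 0\leq\sum_{E,E'\in\E_n}(-1)^{e(E)+e(E')}f\big(A+(E\vee E')\big)=f^\dagger(A), \]
because for fixed $E\vee E'$ each of its edges contributes the factor $-1-1+1$.

Assume $(d_n)$, and let $J$ be the largest element of $\E_n$. Telescoping in each coordinate, we get
\[ \sum_{A\leq A'\leq A+(m-1)J}f^\dagger(A')=\sum_{E\in\E_n}(-1)^{e(E)}f(A+mE). \]
The right side tends to $f(A)$ as $m\to\infty$, since $f$ is non-defective. As $f(0)=1$, the function $f^\dagger$ is the law of an exchangeable array $X$ satisfying \eqref{eq_dict} for $k=n$. Adding isolated vertices does not change $f$, so \eqref{eq_dict} holds for all $k$. By multiplicativity, the events $\{X|_S\geq A\}$ and $\{X|_{S'}\geq A'\}$ are independent for disjoint $S,S'$. Inclusion--exclusion shows that $X$ is dissociated and that $f^\dagger(A)=\Pr(X|_k=A)$.

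Conversely, if $X$ is exchangeable and dissociated, then \eqref{eq_dict} defines a normalized, multiplicative, non-defective function. It satisfies $(c_n)$ because $f(A\vee A')=\Ex\big(\ind[X\geq A]\,\ind[X\geq A']\big)$.
\end{proof}

Fix such an $X$ and a test $\Phi$ on $k$ vertices, and put $V=[n]$ and $\mu=\Ex\,\Phi(X|_k)$. Averaging $\Phi$ over the relabelings of $[k]$ changes neither $\mu$ nor $t(\Phi,W)$, so in Sections \ref{sec_arrays}--\ref{sec_proofs} we assume that $\Phi$ is invariant under relabeling. For $\bv\in V^k$ let
\[ \Psi(\bv):=\tfrac12\big(\Phi(X[\bv])-\mu\big) \]
if the entries of $\bv$ are distinct, and $\Psi(\bv):=0$ otherwise. Then $\Psi$ is symmetric, $\|\Psi(\bv)\|_2\leq1$ and $\Ex\Psi(\bv)=0$. For $x\in\R^n$ and $0\leq r\leq k$ define
\[ \Psi^x_r(v_1,\dots,v_r):=n^{r-k}\sum_{v_{r+1},\dots,v_k\in V}x_{v_{r+1}}\cdots x_{v_k}\Psi(\bv),\qquad Q(x):=\Psi_0^x . \]
We write $\Psi_r$ for $\Psi_r^{\one}$, where $\one$ is the all-ones vector.

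Let $\|\cdot\|_*$ denote either $\|\cdot\|_2$ or $\|\cdot\|_\infty$. If $x\geq0$ has average $\bar x>0$ and $p=x/(n\bar x)$, then separating the tuples with a repeated entry gives
\begin{equation}\label{eq_collision}
\|t(\Phi,W_{X,p})-\mu\|_*\leq2\bar x^{-k}\|Q(x)\|_*+k^2\sum_vp_v^2 .
\end{equation}

Dissociation gives $\Ex\langle\Psi(\bu),\Psi(\bv)\rangle=0$ for disjoint tuples, so $\Ex\|Q(\one)\|_2^2\leq k^2/n$. By \eqref{eq_collision}, some outcome of $X$ with the uniform $p$ satisfies
\begin{equation}\label{eq_sampling}
\|t(\Phi,W_{X,p})-\mu\|_2\leq3k/\sqrt n .
\end{equation}
(For $k^2>n$ this is trivial.) This is the sampling bound mentioned in the introduction.

\section{A reweighting theorem for dissociated arrays}\label{sec_reweight}

\begin{theorem}\label{thm_reweight}
Let $X$, $\Phi$ and $\mu$ be as above, and let $d\geq1$ be an integer.
\begin{enumerate}[(i)]
\item If $\Phi$ takes values in $\R^d$, then there are an outcome $B$ of $X$ and a probability vector $p$ with
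\[ \|t(\Phi,W_{B,p})-\mu\|_2\leq Ck^2\sqrt d/n. \]
\item For any $\Phi$ there are an outcome $B$ of $X$ and a probability vector $p$ with
\[ \|t(\Phi,W_{B,p})-\mu\|_\infty\leq C\,\frac{k^2\sqrt d}n+Ck\sqrt{\frac{\log(2d)}{nd}} . \]
\end{enumerate}
\end{theorem}

\subsection{Preliminaries}

Let $\eps$ be uniform in $\{-1,1\}^n$ and independent of $X$. Put
\[ b:=\one+\eps,\qquad a:=\one-\eps,\qquad V_\pm:=\{v:\eps_v=\pm1\}. \]
Thus $b$ is supported on $V_+$ and $a$ on $V_-$. For $\zeta\in\R^n$ we write $\|\zeta\|_V^2=\frac1n\sum_v\zeta_v^2$.

The first lemma constructs a correction $\delta$, supported on $V_+$, such that $b+\delta$ is nonnegative and imitates $a$ in $d$ prescribed directions.

\begin{lemma}\label{lem_weights}
Let $H$ be an orthogonal projection of $\R^n$ of rank at most $d\leq n$. Define
\[ y_v:=\sum_{u\neq v}H_{vu}\eps_u,\qquad\delta_v:=-b_v\sin(2y_v),\qquad R:=\delta+2H\eps . \]
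Then $|\delta_v|\leq b_v$ and $\Ex\|\delta\|_V^2\leq8d/n$. For any fixed vectors $z_1,\dots,z_n$ in the unit ball of $\ell^2$,
\begin{equation}\label{eq_weights}
\Ex\Big\|\sum_vR_vz_v\Big\|_2^2\leq Cd,\qquad\Ex\Big\|\sum_v\delta_vz_v\Big\|_2^2\leq Cn .
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_vH_{vu}^2=H_{uu}\leq1$ and $\sum_uH_{uu}\leq d$. Hence $\Ex\sum_vy_v^2\leq d$. The variable $y_v$ is symmetric and independent of $\eps_v$, so $\Ex R_v=0$ and $\Ex\delta_v^2\leq8\Ex y_v^2$. Since $H$ is a contraction, any vectors $w_v\in\ell^2$ satisfy
\begin{equation}\label{eq_contraction}
\sum_u\Big\|\sum_vH_{vu}w_v\Big\|_2^2\leq\sum_v\|w_v\|_2^2 .
\end{equation}

For a function $Z$ of $\eps$, let $D_uZ$ be half the difference of its values at $\eps_u=1$ and $\eps_u=-1$. Expanding $Z$ in the Walsh basis gives the Poincar\'e inequality $\Ex\|Z-\Ex Z\|_2^2\leq\sum_u\Ex\|D_uZ\|_2^2$. We apply it to $Z=\sum_vR_vz_v$. Define $\rho_{uv}$ by
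\[ D_uR_v=2H_{vu}\big(1-b_v\cos(2y_v)\big)+\rho_{uv}. \]
If $v\neq u$, the mean value theorem gives $D_u\sin(2y_v)=2H_{vu}\cos(2y')$ with $|y'-y_v|\leq2|H_{vu}|$. Therefore $|\rho_{uv}|\leq16H_{vu}^2$. Also $D_uR_u=2H_{uu}-\sin(2y_u)$, so $|\rho_{uu}|\leq2|y_u|+4H_{uu}$. Altogether
\[ \sum_v|\rho_{uv}|\leq2|y_u|+20H_{uu}. \]
Since $1-b_v=-\eps_v$, we can write
\[ D_uZ=-2\sum_vH_{vu}\eps_vz_v+2\sum_vH_{vu}b_v\big(1-\cos(2y_v)\big)z_v+\sum_v\rho_{uv}z_v . \]
For each of the three terms, sum the expected squared norm over $u$. The first gives at most $4\sum_{u,v}H_{vu}^2\leq4d$. The second gives at most $64d$, by \eqref{eq_contraction} and $b_v(1-\cos(2y_v))\leq4|y_v|$. The third gives at most $\sum_u\Ex(2|y_u|+20H_{uu})^2\leq Cd$. This proves the first bound in \eqref{eq_weights}.

The second bound follows from $\delta=R-2H\eps$, because $\Ex\|\sum_v(H\eps)_vz_v\|_2^2\leq n$ by \eqref{eq_contraction}.
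\end{proof}

Put $g_v:=\Psi_1(v)$ and
\[ \Delta_r^2:=n^{-r}\sum_{\bv\in V^r}\|\Psi_r^b(\bv)-\Psi_r(\bv)\|_2^2 . \]

\begin{lemma}\label{lem_expansion}
If $k^2\leq n$, then $\Ex\Delta_r^2\leq2k^2/n$ for all $r$, and
\[ \Ex\Big\|Q(b)-Q(a)-\frac{2k}n\sum_v\eps_vg_v\Big\|_2\leq Ck^2/n . \]
\end{lemma}

\begin{proof}
By symmetry and multilinearity, for all $x,\zeta\in\R^n$ we have
\begin{equation}\label{eq_taylor}
\Psi_r^{x+\zeta}(\bv)=\sum_{s=0}^{k-r}\binom{k-r}sn^{-s}\sum_{\bu\in V^s}\zeta_{u_1}\cdots\zeta_{u_s}\Psi^x_{r+s}(\bv,\bu).
\end{equation}
Take $x=\one$ and $\zeta=\pm\eps$, and condition on $X$. Only tuples $\bu$ with distinct entries contribute. So the terms with different $s$ are orthogonal, and the $s$-th has second moment at most
\[ \binom ks^2n^{-2s}(s!)^2\binom ns\leq\frac{(k^2/n)^s}{s!}. \]
Summing over $s\geq1$ gives the first claim. Summing over odd $s\geq3$ with $r=0$ gives the second.
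\end{proof}

\subsection{Proof of Theorem \ref{thm_reweight}}

If $k^2d>n/400$, then both statements follow from \eqref{eq_sampling}. So assume
\begin{equation}\label{eq_range}
k^2d\leq n/400 .
\end{equation}
Let $\|\cdot\|_*$ be $\|\cdot\|_2$ in case (i) and $\|\cdot\|_\infty$ in case (ii).

\medskip\noindent{\bf Choice of the directions.}
Let $H$ project onto the span of $d$ orthonormal eigenvectors belonging to the largest eigenvalues of the Gram matrix $\Gamma=(\langle g_u,g_v\rangle)_{u,v}$. We choose $H$ as a function of $X$, define $\delta$ and $R$ by Lemma \ref{lem_weights}, and always apply that lemma conditionally on $X$. Put
\[ \beta:=\Ex\Big\|\frac1n\sum_v\big((I-H)\eps\big)_v\,g_v\Big\|_* . \]
Let $g^i\in\R^n$ consist of the $i$-th coordinates of $g_1,\dots,g_n$. Then $\Gamma=\sum_ig^i(g^i)^T$, and the $i$-th coordinate of the sum above is $\langle\eps,(I-H)g^i\rangle$.

In case (i) the rank of $\Gamma$ is at most $d$, so $(I-H)g^i=0$ and $\beta=0$.

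In case (ii) we use $\operatorname{tr}\Gamma\leq n$, which implies $(I-H)\Gamma(I-H)\preceq(n/d)I$. So the numbers $s_i=(d/n)\|(I-H)g^i\|_2^2$ satisfy $s_i\leq1$ and $\sum_is_i\leq d$. For $\lambda^2\geq2$ and $0<s\leq1$ we have $e^{-\lambda^2/(2s)}\leq se^{-\lambda^2/2}$. Hoeffding's inequality therefore gives
\[ \Pr\Big(\sup_i|\langle\eps,(I-H)g^i\rangle|>\lambda\sqrt{n/d}\ \Big|\ X\Big)\leq2de^{-\lambda^2/2}\qquad(\lambda^2\geq2). \]
Integrating, we get $\beta\leq C\sqrt{\log(2d)/(nd)}$.

In both cases it now suffices to find $B$ and $p$ with error at most $C\theta$, where
\[ \theta:=k\beta+k^2\sqrt d/n . \]

\medskip\noindent{\bf The linear term.}
Let $\cG$ be the $\sigma$-algebra generated by $\eps$ and $X|_{V_+}$. For $\zeta$ supported on $V_+$ define
\[ L(\zeta):=Q(b)+\frac kn\sum_{v\in V_+}\zeta_v\Psi_1^b(v). \]
The coefficients of this affine function involve only vertices of $V_+$, so they are $\cG$-measurable. Using $\delta+2\eps=2(I-H)\eps+R$, we have
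\begin{multline*}
L(\delta)-Q(a)=\Big(Q(b)-Q(a)-\frac{2k}n\sum_v\eps_vg_v\Big)+\frac{2k}n\sum_v\big((I-H)\eps\big)_vg_v\\
+\frac kn\sum_vR_vg_v+\frac kn\sum_v\delta_v\big(\Psi_1^b(v)-g_v\big).
\end{multline*}
By Lemmas \ref{lem_weights} and \ref{lem_expansion}, the expected norms of the four terms are at most $Ck^2/n$, $2k\beta$, $Ck\sqrt d/n$ and $k\,\Ex(\|\delta\|_V\Delta_1)\leq4k^2\sqrt d/n$. Hence
\[ \Ex\|L(\delta)-Q(a)\|_*\leq C\theta . \]

Given $\eps$, the variable $Q(a)$ is a function of $X|_{V_-}$ with mean zero. Since $X$ is dissociated, $\Ex(Q(a)\mid\cG)=0$. Define
\[ \eta:=\Ex(\delta\mid\cG). \]
Then $|\eta_v|\leq b_v$ and $L(\eta)=\Ex\big(L(\delta)-Q(a)\mid\cG\big)$. Jensen's inequality gives
\begin{equation}\label{eq_linear}
\Ex\|L(\eta)\|_*\leq C\theta,\qquad\Ex\|\eta\|_V^2\leq8d/n .
\end{equation}

\medskip\noindent{\bf The higher order terms.}
For $2\leq r\leq k$ and $\zeta$ supported on $V_+$ put
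\[ \Lambda_r(\zeta)^2:=n^{1-r}\sum_{\bv\in V_+^{r-1}}\Big\|\frac1n\sum_{u\in V_+}\zeta_u\Psi_r^b(u,\bv)\Big\|_2^2 . \]
By \eqref{eq_taylor} and the Cauchy--Schwarz inequality in the last $r-1$ indices,
\begin{equation}\label{eq_remainder}
\|Q(b+\eta)-L(\eta)\|_2\leq\sum_{r=2}^k\binom kr\|\eta\|_V^{r-1}\Lambda_r(\eta).
\end{equation}
The seminorm $\Lambda_r$ has $\cG$-measurable coefficients, so $\Ex\Lambda_r(\eta)\leq\Ex\Lambda_r(\delta)$. Replacing $\Psi_r^b$ by $\Psi_r$, we obtain
\[ \Lambda_r(\delta)\leq\Big(n^{1-r}\sum_{\bv\in V^{r-1}}\Big\|\frac1n\sum_u\delta_u\Psi_r(u,\bv)\Big\|_2^2\Big)^{1/2}+\|\delta\|_V\Delta_r . \]
The vectors $\Psi_r(u,\bv)$ lie in the unit ball and depend only on $X$. So by \eqref{eq_weights} the first term has expectation at most $C/\sqrt n$. The second has expectation at most $4k\sqrt d/n$, which is less than $1/\sqrt n$ by \eqref{eq_range}. Thus
\begin{equation}\label{eq_link}
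\Ex\Lambda_r(\eta)\leq C/\sqrt n .
\end{equation}

\medskip\noindent{\bf Choice of the outcome.}
By \eqref{eq_linear}, \eqref{eq_link} and Markov's inequality, for suitable $C$ each of the inequalities
\begin{gather*}
\|L(\eta)\|_*\leq C\theta,\qquad\|\eta\|_V^2\leq\frac{40d}n,\\
\sum_{r=2}^k2^{-r}\Lambda_r(\eta)\leq\frac C{\sqrt n},\qquad\Big|\frac1n\sum_v\eps_v\Big|\leq\sqrt{\frac5n}
\end{gather*}
fails with probability at most $1/5$. Fix an outcome for which all four hold. Then $k\|\eta\|_V\leq1$, and the right side of \eqref{eq_remainder} is at most
\[ \frac C{\sqrt n}\sum_{r\geq2}\frac{(2k)^r\|\eta\|_V^{r-1}}{r!}\leq\frac{Ck^2\|\eta\|_V}{\sqrt n}\leq\frac{Ck^2\sqrt d}n . \]
So $x=b+\eta$ satisfies $\|Q(x)\|_*\leq C\theta$. Moreover $0\leq x_v\leq4$, and $|\bar x-1|\leq9\sqrt{d/n}\leq1/(2k)$. Hence $\bar x^k\geq1/2$, and $p=x/(n\bar x)$ has entries at most $8/n$. The theorem follows from \eqref{eq_collision}. \qed

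\section{Proof of Theorems \ref{thm_main} and \ref{thm_unif}}\label{sec_proofs}

\subsection{Proof of Theorem \ref{thm_main}: $(d_n)\Rightarrow(a_n)$}

By Lemma \ref{lem_dict} and Theorem \ref{thm_reweight}(i) with $d=N$, it remains to replace a weighted multigraph by an unweighted one.

\begin{lemma}\label{lem_round}
Let $\Phi$ be an $\R^N$-valued test on $k$ vertices, $B\in\A_n$, and $p$ a probability vector on $[n]$. There is a map $\xi:[n]\to[n]$ such that the multigraph $G$ with adjacency matrix $(B(\xi(i),\xi(j)))_{i,j}$ satisfies
\[ \|t(\Phi,G)-t(\Phi,W_{B,p})\|_2\leq Ck^2\sqrt N/n . \]
\end{lemma}

\begin{proof}
Write $T(p)=t(\Phi,W_{B,p})$ and $s=8N$. Call $v$ \emph{fractional} if $np_v$ is not an integer. If $ks\leq n$, we repeat the following step as long as there are at least $s$ fractional vertices.

Choose a set $S$ of $s$ fractional vertices. For the current $p$ let
\[ \Phi_r(v_1,\dots,v_r):=\sum_{v_{r+1},\dots,v_k}p_{v_{r+1}}\cdots p_{v_k}\Phi(B[\bv]), \]
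and define a positive semidefinite quadratic form on $\R^S$ by
\[ q(\zeta):=\sum_{r=2}^k(2s)^{1-r}\sum_{\bv\in S^{r-1}}\Big\|\sum_{u\in S}\zeta_u\Phi_r(u,\bv)\Big\|_2^2 . \]
Its trace is at most $s$, so at most $2N$ of its eigenvalues exceed $4$. Require $\zeta$ to be orthogonal to the corresponding eigenvectors and to satisfy
\[ \sum_u\zeta_u=0,\qquad\sum_u\zeta_u\Phi_1(u)=0 . \]
These are at most $3N+1\leq s/2$ homogeneous linear conditions. Together with $\lfloor np_u\rfloor\leq np_u+\zeta_u\leq\lceil np_u\rceil$ they define a nonempty polytope. At a vertex $\zeta$ of this polytope, at least $s/2$ of the numbers $np_u+\zeta_u$ are integers. Also $|\zeta_u|\leq1$, so $q(\zeta)\leq4s$.

Expand $T(p+\zeta/n)$ as in \eqref{eq_taylor}. The linear term vanishes, and Cauchy--Schwarz gives
\[ \|T(p+\zeta/n)-T(p)\|_2\leq\sum_{r=2}^k\binom krn^{-r}s^{r-1}\big(2^{r-1}\cdot4s\big)^{1/2}\leq\frac{Ck^2s^{3/2}}{n^2}. \]
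Replace $p$ by $p+\zeta/n$. There are at most $2n/s$ steps, so the total change of $T$ is at most $Ck^2\sqrt s/n$.

Now let $h$ be the sum of the fractional parts of the numbers $np_v$. It is an integer, and $h\leq\min\{n,ks\}$ whether or not $ks\leq n$. On $n-h$ points let $\xi$ take each value $v$ exactly $\lfloor np_v\rfloor$ times. On the other $h$ points choose its values independently, with probabilities proportional to the fractional parts.

The difference between $\Ex\,t(\Phi,G)$ and $T(p)$ comes only from $k$-tuples which repeat one of these $h$ points. So it has norm at most $2\binom k2h/n^2\leq k^2/n$. Changing one value of $\xi$ changes $t(\Phi,G)$ by at most $2k/n$. Orthogonality of martingale differences gives
\[ \Ex\|t(\Phi,G)-\Ex\,t(\Phi,G)\|_2^2\leq4k^2h/n^2\leq32k^3N/n^2 . \]
Hence some $\xi$ has the required property.
\end{proof}

This proves Theorem \ref{thm_main}. Note that $G$ is obtained from an outcome of $X$ by deleting and duplicating vertices. In particular, if $X$ is a random simple graph, then $G$ is simple.

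\begin{proof}[Proof of Corollary \ref{cor}]
Add isolated vertices to $F_i$ to get a matrix $A_i\in\A_k$, and apply $(a_n)$ to $\Phi(A)=N^{-1/2}\big(\ind[A\geq A_i]\big)_{i\leq N}$. For the second statement, enumerate all multigraphs and use the first $N(n)$ of them. Here $N(n)\to\infty$ so slowly that the largest number $k$ of vertices among them satisfies $k\leq n$ and $Ck^2N(n)\leq\omega(n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_unif}}\label{sub_unif}

Part (i) is Theorem \ref{thm_reweight}(ii) with $d=\lceil\sqrt{n\log n}\,\rceil$.

For part (ii) we use a dyadic decomposition. Let $X$ be the array of Lemma \ref{lem_dict}, and let $\nu$ be the sum of the laws of $X(1,1)$ and $X(1,2)$. For $1\leq j<2n$ let $q_j$ be the least integer with $\nu([0,q_j])\geq j/n$. Call $0$, the $q_j$ and the $q_j+1$ \emph{breakpoints}. They are the left endpoints of fewer than $4n$ intervals, called \emph{cells}, which partition $\N_0$. Each cell is either a singleton $\{q_j\}$ or has $\nu$-measure at most $1/n$.

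Number the cells in increasing order by $0,\dots,2^h-1$, adding empty cells at the end, where $4n\leq2^h<8n$. Each dyadic interval of indices determines a union of cells, which we call a dyadic set. Every integer lies in $h+1$ dyadic sets. Every half-line starting at a breakpoint is a disjoint union of at most $h+1$ of them.

Let $m=\binom{k+1}2$. A \emph{box} is a subset of $\A_k$ obtained by restricting each of the $m$ entries $A(i,j)$, $i\leq j$, to a dyadic set. The indicators of all boxes, divided by $(h+1)^{m/2}$, form a test. Let $W$ be given by part (i) for this test. If all entries of a symmetric matrix $A'$ are breakpoints or $\infty$, then $\{A\in\A_k:A\geq A'\}$ is a disjoint union of at most $(h+1)^m$ boxes. Therefore
\begin{equation}\label{eq_boxes}
\big|\Pr(X|_k\geq A')-\Pr(X_W|_k\geq A')\big|\leq Ck^2(h+1)^{3m/2}n^{-3/4}(\log n)^{1/4}.
\end{equation}

Given $A\in\A_k$, round its entries down and up to the nearest breakpoint or $\infty$, obtaining $A^-\leq A\leq A^+$. By the choice of the cells,
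\[ \Pr(X|_k\geq A^-)-\Pr(X|_k\geq A^+)\leq m/n . \]
By monotonicity, \eqref{eq_boxes} holds for $A$ with an additional error $m/n$. Since $3m/2+1/4\leq k(k+1)$, and smaller multigraphs can be padded with isolated vertices, part (ii) follows. \qed

\section{Proof of Theorem \ref{thm_lower}}\label{sec_lower}

In each case we construct an exchangeable, dissociated array $X$ and define $f$ by \eqref{eq_dict}.

\subsection{Proof of Theorem \ref{thm_lower}: (i) and (ii)}

For (i), let $m\in\{n,n+1\}$ be even. Each vertex $u$ independently chooses a uniformly random $0$--$1$ sequence $(Y_{uv})_{v\in[m]}$ with $m/2$ ones. Put $X(u,u)=0$ and $X(u,v)=Y_{uv}Y_{vu}$ for $u\neq v$. This array is exchangeable. It is dissociated because $X|_S$ depends only on the choices of the vertices in $S$. For the paths $F_1$ and $F_2$ with one and two edges we get
\[ f(F_1)=\frac14,\qquad f(F_2)=\frac1{16}-\frac1{16(m-1)} . \]
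Every multigraphon satisfies $t_\leq(F_2,W)\geq t_\leq(F_1,W)^2$ by Cauchy--Schwarz. If both errors are at most $\sigma$, then $f(F_2)+\sigma\geq\frac1{16}-\frac\sigma2$. Hence $\sigma\geq1/(24n)$.

For (ii), put $r=k-1$ and $q=r^2$, and let $m\in[n,2n]$ be a multiple of $q$. Now let $(Y_{uv})_{v\in[m]}$ be a uniformly random sequence in which every element of $[q]$ occurs $m/q$ times, independently for each $u$. There are no loops. For every pair $\{u,v\}$ an independent fair coin decides whether $X(u,v)$ is $Y_{uv}$ or $Y_{vu}$. Again $X$ is exchangeable and dissociated. Let $\Phi(A)$ be the indicator that $A(1,2),\dots,A(1,k)$ are distinct elements of $[q]$.

Given $U_1$, the entries $X_W(1,2),\dots,X_W(1,k)$ are i.i.d. So Maclaurin's inequality gives
\[ t(\Phi,W)\leq\pi:=\prod_{i<r}(1-i/q), \]
and $\pi\geq1/2$. In $X$, let $J$ be the number of these $r$ entries which are taken from the sequence of vertex $1$. They are drawn without replacement, while the others are independent and uniform. Hence
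\[ f(\Phi)=\pi\,\Ex\prod_{i<J}(1-i/m)^{-1}\geq\pi+\frac\pi m\,\Ex\binom J2\geq\pi+\frac1{16n}\binom r2 . \]
This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm_lower}: (iii)}

We construct an array whose vertices carry labels spread over a large set, together with a test which a multigraphon can pass only by concentrating its labels. Put $s=1200n$ and $K=10^5s$.

A \emph{system} on a finite vertex set consists of a label $\ell_v\in[K]$ for each vertex and a pair
\[ D_{uv}=(\pi_{uv},M_{uv})\in[n]\times\{0,1\}^n \]
for each ordered pair of distinct vertices. The \emph{bit} of an ordered triple $(u,v,w)$ of distinct vertices is $M_{uv}(\pi_{uw})$. Let $h$ be a $0$--$1$ function on the $3$-subsets of $[K]$. A set $\{u,v,w\}$ \emph{passes} if its labels are distinct and the bits of its six orderings sum to $h(\{\ell_u,\ell_v,\ell_w\})$ modulo $2$.

\begin{lemma}\label{lem_count}
There is an $h$ such that in every system with at most $s$ vertices and distinct labels, at most $\frac58\binom s3$ sets pass.
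\end{lemma}

\begin{proof}
Choose $h$ uniformly at random. In a fixed system with distinct labels, the sets pass independently with probability $1/2$. By Hoeffding's inequality, more than $\frac58\binom s3$ of them pass with probability at most
\[ \exp\Big(-\frac1{32}\binom s3\Big)\leq\exp(-s^3/384)<\exp(-3ns^2). \]
The number of systems is at most $sK^s(n2^n)^{s^2}\leq\exp(3ns^2)$.
\end{proof}

Fix such an $h$. We define a random system on $[n]$. The labels are i.i.d.\ uniform. Independently of these, the maps $v\mapsto\pi_{uv}$ are independent uniform injections of $[n]\setminus\{u\}$ into $[n]$. Thus different ordered triples have their bits in different positions. Given the labels and the injections, the strings $M_{uv}$ are uniform subject to the condition that every set with three distinct labels passes.

This system is exchangeable. To see that it is dissociated, condition on the labels and the injections, and let $S\subseteq[n]$. The bits fall into independent groups: a group of six for each $3$-set, and single unused bits. No group meets both the system induced on $S$ and the system induced on its complement. A $3$-set with exactly two vertices in $S$ contributes only two of its six bits to the system on $S$, and these are uniform and independent. So the two induced systems are conditionally independent, and the conditional law of each depends only on the labels and injections of its own vertices. Hence they are independent.

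Let $X(v,v)=2\ell_v$. For $u\neq v$ let $X(u,v)$ be the image of the multiset $\{(\ell_u,D_{uv}),(\ell_v,D_{vu})\}$ under a fixed injection into $\N_0$. Then $X$ is exchangeable and dissociated. Any adjacency matrix can be decoded: we read the labels from the diagonal, and read $D_{uv}$ and $D_{vu}$ from the entry $(u,v)$ if $\ell_u\neq\ell_v$. Entries which are not valid codes receive fixed default values. Let $\tau:\A_3\to\{0,1\}$ be the indicator that the three vertices pass. Then $f(\tau)\geq1-3/K$.

For a multigraphon $W$, the labels decoded from $X_W$ are i.i.d. Denote their law by $p$.

\begin{lemma}\label{lem_heavy}
Either $f(\tau)-t(\tau,W)\geq1/10$, or some set of at most $30s$ labels has $p$-measure greater than $1/30$. In the second case $\sum_ip_i^2\geq3/K$.
\end{lemma}

\begin{proof}
At most $30s$ labels have $p_i\geq1/(30s)$. Suppose that their total measure is at most $1/30$. In $X_W|_s$, a given vertex then shares its label with another vertex with probability at most $1/15$. The vertices with unshared labels form a system to which Lemma \ref{lem_count} applies. Taking expectations, we get $t(\tau,W)-\frac3{15}\leq\frac58$, which gives the first alternative. The last claim follows from Cauchy--Schwarz.
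\end{proof}

A set of $30s$ labels has uniform measure $3\cdot10^{-4}$. So in both cases of Lemma \ref{lem_heavy} the total variation distance is at least $1/40$.

For the other two bounds we need unit vectors $x_1,\dots,x_K\in\R^D$, where $D=N-2$, such that
\begin{equation}\label{eq_code}
|\langle x_i,x_j\rangle|\leq\gamma:=C\kappa/\sqrt N\qquad(i\neq j).
\end{equation}
Normalized random sign vectors give inner products at most $C\sqrt{\log K/D}$, by Hoeffding's inequality. For the other term in $\kappa$ we follow \cite{DeVore}. We may assume $D\geq4$. Take a prime $P\in[\sqrt D/2,\sqrt D]$ and put $r=\lceil\log K/\log P\rceil$. If $r<P$, the normalized indicators of the graphs of the polynomials of degree at most $r$ over $\mathbb F_P$ give at least $K$ vectors in $\R^{P^2}$ with inner products in $[0,r/P]$. If $r\geq P$, the bound $r/P$ holds for any unit vectors. This proves \eqref{eq_code}. By choosing the signs of the $x_i$ one at a time, we may also assume that their average $\bar x$ satisfies $\|\bar x\|_2^2\leq1/K$.

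Define an $\R^N$-valued test on three vertices by
\[ \Phi:=\frac1{\sqrt3}\Big(x_{\ell_1},\ \gamma^{-1}\langle x_{\ell_1},x_{\ell_2}\rangle\ind[\ell_1\neq\ell_2],\ \tau\Big), \]
and write $\sqrt3\,\big(t(\Phi,W)-f(\Phi)\big)=(e_1,e_2,e_3)\in\R^D\times\R\times\R$. Then $\sum_ip_ix_i=\bar x+e_1$. Since the labels are independent,
\[ \gamma e_2=\Big(\|\bar x+e_1\|_2^2-\sum_ip_i^2\Big)-\Big(\|\bar x\|_2^2-\frac1K\Big). \]
It follows that $\sum_ip_i^2\leq2/K+2\|e_1\|_2^2+\gamma|e_2|$. By Lemma \ref{lem_heavy},
\begin{equation}\label{eq_alternative}
|e_3|\geq\frac1{10}\qquad\text{or}\qquad2\|e_1\|_2^2+\gamma|e_2|\geq\frac1K=\frac cn .
\end{equation}
So the Euclidean error is at least $c\min\{n^{-1/2},(\gamma n)^{-1}\}$. For $N\leq n$ this is at least $c\sqrt N/(\kappa n)$.

Finally take $D=\lceil\sqrt n\,\rceil$, so that $\kappa\leq2$ and $\gamma\leq C/\sqrt D$. Since $\|e_1\|_2^2\leq D\|e_1\|_\infty^2$, \eqref{eq_alternative} shows that the largest coordinate of the error is at least
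\[ c\min\big\{(nD)^{-1/2},\ \sqrt D/n\big\}\geq cn^{-3/4}. \]
This completes the proof of Theorem \ref{thm_lower}. \qed

\end{document}
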